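\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Construction}{Construction}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Dfd}{D_{\mathrm{fd}}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}

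\title{Calabi--Yau algebras as mirrors of Lagrangian immersions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bL$ be a compact graded unobstructed Lagrangian immersion of dimension $n\geq2$ whose immersed generators have positive degree. We construct an explicit $n$-Calabi--Yau algebra, concentrated in degree zero, whose derived category contains the Fukaya category generated by $\bL$ as a full subcategory. The localized mirror of $\bL$ is its quotient by an idempotent. The construction also characterizes the Ext algebras of simple modules over complete Calabi--Yau algebras. Finally, we show that a conjecture of Lau and Tan on the localized mirror itself fails in every dimension $n\geq4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cho, Hong and Lau \cite{CHL21} attached a quiver algebra $\cA_\bL$ to a compact Lagrangian immersion $\bL$ in a symplectic manifold $M$, by solving the Maurer--Cartan equation with noncommuting coefficients. It comes with a functor from the Fukaya category of $M$ to complexes of $\cA_\bL$-modules, and it is regarded as a chart of the mirror of $M$. A basic problem is to decide how much of the Fukaya category this chart sees.

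For plumbings of two-spheres, $\cA_\bL$ is a preprojective algebra. Lau and Tan used this to obtain Nakajima's Hecke correspondences from Floer theory. They also proved a local form of Homological Mirror Symmetry.

\begin{thm}[{\cite[Section 5]{LT26}}]\label{thm:LT}
Suppose that $\bL$ is the core of a plumbing of $T^*S^2$ along a non-Dynkin graph, or that $\dim\bL=3$ and $\cA_\bL$ is $3$-Calabi--Yau. Then the Floer complex of the universal brane is a projective bimodule resolution of $\cA_\bL$, and the localized mirror functor is fully faithful on the category generated by this brane.
\end{thm}

These hypotheses are restrictive. Already for the zero section of $T^*S^n$, $n\geq 2$, the algebra $\cA_\bL$ is the ground field and the Floer complex is not a resolution. Lau and Tan conjectured that, in every dimension $n$, it is a resolution exactly when $\cA_\bL$ is $n$-Calabi--Yau. Hong, Lau and Tan \cite{HLT26} then obtained an equivalence with no such hypothesis, by replacing $\cA_\bL$ with a dg algebra $\tilde\cA_\bL$. This dg algebra can have cohomology in infinitely many degrees, as it does for the sphere. The following question remains.

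\begin{center}
\emph{Can the Fukaya category generated by a Lagrangian always be realized by modules\\ over an ordinary Calabi--Yau algebra of the same dimension?}
\end{center}

Our main theorem answers this in the generality of \cite{HLT26}. We call a compact graded Lagrangian immersion \emph{positive} if its immersed generators have positive degree. This is automatic for embedded Lagrangians. As in \cite{LT26}, Floer algebras are taken with their cyclic structure. We write $\Fuk_\bL(M)$ for the subcategory generated by the components of $\bL$.

\begin{thm}[Theorems \ref{thm:vanish} and \ref{thm:main}, Corollary \ref{cor:HMS}]\label{thm:intro}
Let $\bL$ be a positive unobstructed Lagrangian immersion of dimension $n\geq2$. There are a completed quiver algebra $B$, concentrated in degree zero, and an idempotent $e\in B$ with the following properties.
\begin{enumerate}
\item $B$ is $n$-Calabi--Yau.
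\item $\cA_\bL\cong B/BeB$, and $\tilde\cA_\bL$ is the derived quotient of $B$ by $e$.
\item There is a fully faithful functor $D\Fuk_\bL(M)\to\Dfd(B)$ taking the components of $\bL$ to simple modules. Its image consists of the complexes whose cohomology is annihilated by $e$.
\item $B$ has a filtration whose associated graded algebra is Koszul and depends only on the ranks of the Floer cohomology groups between the components of $\bL$.
\end{enumerate}
\end{thm}

The algebra $B$ is explicit. Up to Morita equivalence, it is the skew group algebra of a finite group acting on an $(n-2)$-fold Ore extension of a preprojective algebra (Proposition \ref{prop:Ore}). So the algebras behind Nakajima quiver varieties govern localized mirrors in every dimension. There are also an uncompleted version (Theorem \ref{thm:main}(4)) and a version for obstructed Lagrangians (Proposition \ref{prop:curved}). Positivity cannot simply be dropped (Proposition \ref{prop:sharp}).

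Here is the idea of the proof. If we keep only the units and the Poincar\'e pairing in the Floer algebra, we obtain a zigzag algebra. After adding one vertex, it is Koszul dual to a two-dimensional preprojective algebra. All remaining Floer operations assemble into a square-zero derivation of that preprojective algebra. We adjoin $n-2$ anticommuting variables, each of which makes this derivation inner. Each variable raises the Calabi--Yau dimension by one and creates no negative cohomology. On the Koszul dual side, we have tensored with
\[
C=k[y_1,\dots,y_{n-2}]/(y_1^2,\dots,y_{n-2}^2),
\]
whose symmetric elements are the polynomials in $u=\sum y_j$. A Floer generator of degree $j$ reappears as a generator of degree one multiplied by $u^{j-1}$. A finite group singles out exactly these elements.

Van den Bergh \cite{VdB15} proved that complete Calabi--Yau algebras have cyclic Ext algebras. Our construction gives a converse.

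\begin{thm}[Corollary \ref{cor:char}]
Let $n\geq3$. An $A_\infty$-algebra is the Ext algebra of a set of simple modules over a complete $n$-Calabi--Yau algebra if and only if it has a finite-dimensional minimal model which is strictly unital, cyclic of dimension $n$, zero in negative degrees and a product of copies of $k$ in degree zero. Moreover, every complete exact $n$-Calabi--Yau dg quiver algebra in degrees $\leq0$ is the derived quotient of an ordinary $n$-Calabi--Yau algebra by an idempotent.
\end{thm}

We also settle the conjecture. The cases $n\leq3$ are due to Lau and Tan.

\begin{thm}[Theorems \ref{thm:crit} and \ref{thm:counter}]
The conjecture of Lau and Tan holds for positive unobstructed Lagrangians of dimension $n\leq3$. For every $n\geq4$ it fails for an embedded exact Lagrangian.
\end{thm}

Thus, from dimension four on, the Calabi--Yau property of $\cA_\bL$ is not enough to give a resolution. Theorem \ref{thm:intro} shows that one always gets a resolution after adding vertices.

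The passage from a Calabi--Yau algebra to its quotient by an idempotent has been studied extensively, for contraction algebras \cite{DW16,Boo20} and for cluster and singularity categories \cite{AIR15,KY18}. We go in the opposite direction. The result is analogous to the Kan--Thurston theorem \cite{KT76}, which produces an aspherical space with prescribed homology. Wu \cite{Wu23} obtains dg algebras concentrated in degree zero by using frozen vertices, but their Calabi--Yau structure is a relative one.

Several ingredients of the construction are known. Adjoining a variable to make a differential inner is standard, see \cite{Pos11}. Ore extensions from dimension two to dimension three appear in \cite{BP14,HVZ13}. For $n=3$, our algebra is a covering of Ginzburg's tripled quiver \cite{Gin06} with a deformed potential, of the kind considered in \cite{DP22}. To our knowledge, the construction for general $n$ and the realization theorem are new.

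The added vertices are constructed algebraically. We do not show that they are Lagrangians in a larger symplectic manifold, and we do not claim that $B$ is noetherian.

Section \ref{sec:review} recalls localized mirrors and Koszul duality. Section \ref{sec:constr} constructs $B$. Section \ref{sec:HMS} proves the mirror theorem and its variants. Section \ref{sec:conj} treats the conjecture.

\section{Quick review on localized mirrors}\label{sec:review}

Throughout, $n\geq2$ and $k$ is an algebraically closed field of characteristic zero, such as $\C$ or the Novikov field. For a finite set $I$ we put $K=k^I$, with idempotents $\ep_i$. Unadorned tensor products are over $k$.

Quiver algebras are completed with respect to path length, degree by degree, unless they carry a subscript $c$. For completed algebras, ideals, modules, tensor products and the Calabi--Yau property are understood in the pseudo-compact sense of \cite{VdB15}. We write $\Dfd$ for the derived category of modules with finite-dimensional total cohomology. We suppress the passage to opposite algebras in Koszul duality.

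\subsection{Floer algebras}

\begin{defn}\label{def:pos}
A \emph{positive cyclic algebra of dimension $n$} over $K$ is a finite-dimensional, minimal, strictly unital $A_\infty$-algebra $(E,m_r)$ over $K$ such that:
\begin{enumerate}
\item $E^{<0}=0$ and $E^0=K$;
\item $E$ has a nondegenerate graded symmetric pairing $E^j\otimes E^{n-j}\to k$ for which the forms $\langle m_r(x_1,\dots,x_r),x_{r+1}\rangle$ are cyclically invariant, with the usual Koszul signs.
\end{enumerate}
It is of \emph{finite type} if $m_r=0$ for all large $r$.
\end{defn}

Such an algebra decomposes as
\begin{equation}\label{eq:dec}
E=K\oplus U\oplus K\omega,\qquad U=E^1\oplus\dots\oplus E^{n-1},
\end{equation}
where $K\omega=E^n$ has the basis $\omega_i\in\ep_iE\ep_i$ dual to the $\ep_i$.

Let $\bL$ be a compact, oriented, relatively spin, graded Lagrangian immersion with components $\bL_i$, $i\in I$. Suppose that it is positive and unobstructed. Following \cite{LT26}, we take its Floer algebra to be strictly unital and cyclic \cite{Fuk10}. See also \cite{KS09,AT22} for the passage from a Calabi--Yau structure to a cyclic minimal model. Then $E=\HF^*(\bL,\bL)$ is a positive cyclic algebra of dimension $n$. This is a standing assumption, and it is the only input from Floer theory in our construction.

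\subsection{Maurer--Cartan algebras and Koszul duality}

Let $E$ be a positive cyclic algebra. Its Koszul dual is the completed tensor algebra
\[
\Gamma(E)=\widehat T_K\big((E^{>0})^\vee[-1]\big),
\]
with differential $\partial$ dual to the operations $m_r$. The generator dual to $x$ has degree $1-|x|\leq0$. We put $A(E)=H^0\Gamma(E)$. When $E$ is of finite type, there are uncompleted versions $\Gamma_c(E)$ and $A_c(E)$. For a Floer algebra, $\Gamma(E)=\tilde\cA_\bL$ is the extended localized mirror and $A(E)=\cA_\bL$.

We use the following known facts, see \cite[Section 3.6]{Gin06}, \cite{VdB15} and \cite[Sections 3 and 4]{HLT26}.

\begin{prop}\label{prop:known}
Let $\Gamma=\Gamma(E)$.
\begin{enumerate}
\item The twisted tensor product $\Gamma\otimes_KE^\vee\otimes_K\Gamma$ is a finite semi-free resolution of the diagonal bimodule. The pairing identifies it with its bimodule dual shifted by $n$. Hence $\Gamma$ is $n$-Calabi--Yau. The same holds for $\Gamma_c(E)$.
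\item $\RHom_\Gamma(K,K)\simeq E$, and the simple modules generate $\Dfd(\Gamma)$. For a Floer algebra, the extended mirror functor gives an equivalence $D\Fuk_\bL(M)\simeq\Dfd(\Gamma)$. Up to a common shift, it takes the $\bL_i$ to the simple modules.
\item \textup{(\cite[Theorems A and B]{VdB15})} Let $n\geq3$. Every complete $n$-Calabi--Yau algebra is exact Calabi--Yau. Every complete exact $n$-Calabi--Yau dg algebra in degrees $\leq0$ with semisimple quotient $K$ is quasi-isomorphic to $\Gamma(E)$ for some positive cyclic algebra $E$.
\end{enumerate}
\end{prop}

In \cite{VdB15}, the algebras in (3) are described by potentials of order at least three. The potential is the generating function of the cyclic forms in Definition \ref{def:pos}.

Write $A=A(E)$. Base change of the resolution in (1) gives a complex of projective bimodules
\[
P(E)=A\otimes_KE^\vee\otimes_KA\longrightarrow A .
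\]
Through the pairing, $P(E)[-n]$ is the Floer complex $\mathcal F^{(\bL,\mathbf b)}(\bL,\mathbf b)$ of the universal brane in \cite{LT26}. Restriction along $\Gamma\to A$ gives a homomorphism of graded algebras
\[
\varphi:\Ext^*_A(K,K)\longrightarrow E.
\]

\begin{lem}\label{lem:res}
The map $\varphi$ is bijective in degrees $0$ and $1$ and injective in degree $2$. The following are equivalent:
\begin{enumerate}
\item $H^{<0}\Gamma(E)=0$;
\item $P(E)$ is a resolution of $A$;
\item $\varphi$ is an isomorphism.
\end{enumerate}
If they hold, then $A$ is $n$-Calabi--Yau.
\end{lem}

\begin{proof}
By Proposition \ref{prop:known}(1), $P(E)=A\Lot_\Gamma A$. Let $N$ be the fibre of $P(E)\to A$, and let $Y$ be the cone of $\Gamma\to A$. As a complex of left $A$-modules, $N\cong A\Lot_\Gamma Y$.

The cohomology of $Y$ is the negative cohomology of $\Gamma$ shifted down by one, so it lies in degrees $\leq-2$. If it is nonzero, its top group is an $A$-module and is also the top cohomology of $N$. Hence $N$ lies in degrees $\leq-2$, and (1) is equivalent to (2).

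The complex $K\Lot_AN\Lot_AK$ is the fibre of the map $E^\vee\to K\Lot_AK$ dual to $\varphi$. It lies in degrees $\leq-2$, which gives the first assertion. By Nakayama's lemma it vanishes only if $N$ does, so (2) is equivalent to (3). The last assertion follows from (1) and Proposition \ref{prop:known}(1).
\end{proof}

\section{Construction of Calabi--Yau algebras from Floer algebras}\label{sec:constr}

Fix a positive cyclic algebra $E$ of dimension $n$ and put $q=n-2$. We will find a positive cyclic algebra $E^+$ of the same dimension which contains $E$ as a corner and satisfies the conditions of Lemma \ref{lem:res}.

\subsection{The zigzag part of a Floer algebra}

For $x_1,\dots,x_r$ of positive degree,
\begin{equation}\label{eq:deg}
|m_r(x_1,\dots,x_r)|=2+\sum_a(|x_a|-1).
\end{equation}
So the output has no component in $K$, and it vanishes if some input lies in $K\omega$. By cyclicity and strict unitality, the $\omega$-component of the output vanishes for $r\geq3$ and is given by the pairing for $r=2$. We can therefore write
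\[
m=m'+m'' .
\]
Here $m'$ consists of the products with units and the product $U\otimes U\to K\omega$ given by the pairing, and $m''$ consists of the operations $U^{\otimes r}\to U$.

Split the degree as $|x|=\lambda(x)+\nu(x)$ according to the following table.
\[
\begin{array}{c|ccc}
 & K & U & K\omega\\ \hline
\lambda & 0&1&2\\
\nu & 0&|x|-1&q
\end{array}
\]

\begin{lem}\label{lem:split}
The operations $m'$ preserve $\nu$, and the operations $m''$ raise $\nu$ by one. If $C$ is a commutative $k$-algebra in cohomological degree zero and $u\in C$, then $m'+u\,m''$ is a strictly unital $C$-multilinear $A_\infty$-structure on $E\otimes C$. It is cyclic for the $C$-bilinear extension of the pairing.
\end{lem}

\begin{proof}
If $\langle x,x'\rangle\neq0$, then $\nu(x)+\nu(x')=q$. This proves the claim for $m'$. The claim for $m''$ is \eqref{eq:deg}.

Each $A_\infty$-relation of $E$ is thus a sum of three parts, of $\nu$-degrees $0$, $1$ and $2$, and these vanish separately. The corresponding relation for $m'+u\,m''$ is the sum of the same parts with coefficients $1$, $u$ and $u^2$.

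The forms $\langle m'(\cdots),\cdot\rangle$ and $\langle m''(\cdots),\cdot\rangle$ are supported on tuples of total $\nu$-degree $q$ and $q-1$ respectively. So they too are separately cyclic.
\end{proof}

Taking $u=0$ gives an associative algebra $Z(E)=(E,m')$, graded by $\lambda$. We call it the \emph{zigzag part} of $E$. It need not be Koszul, but one more vertex corrects this.

\begin{lem}\label{lem:hat}
There is a positive cyclic algebra $\hat E$ of dimension $n$ over $\hat K=k^{\hat I}$, where $\hat I=I\sqcup\{\infty\}$, such that the corner of $\hat E$ at $I$ is $E$ and $Z(\hat E)$ is Koszul. If $E$ is of finite type, so is $\hat E$.
\end{lem}

\begin{proof}
Adjoin to $E$ the elements $\ep_\infty$ and $\omega_\infty$ and, for each $j\in\hat I$, a dual pair
\[
\alpha_j\in\ep_j\hat E^1\ep_\infty,\qquad \alpha_j^*\in\ep_\infty\hat E^{n-1}\ep_j .
\]
The new elements are orthogonal to $E$. Define $m'$ by the units and the extended pairing. Extend $m''$ by zero on every tuple containing a new element. Cyclicity is clear.

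We only need to check the $A_\infty$-relations for tuples of positive degree that contain a new element. Consider a term $m(\dots,m(\dots),\dots)$. If the inner operation has a new input, its output lies in $\hat K\omega$, and the outer operation vanishes. Otherwise the inner output lies in $E$. The outer operation can then only be the pairing of this output with a new element, which is zero.

The multiplication $\hat U\otimes_{\hat K}\hat U\to\hat K\omega$ is surjective. Its transpose gives one quadratic relation $\eta_j$ for each $j\in\hat I$, in letters dual to a basis of $\hat U$. Let $a_j,a_j^*$ be the letters dual to $\alpha_j,\alpha_j^*$. Order the letters so that the $a_j$ are larger than all the others. The only word of $\eta_j$ that begins with one of these letters is $a_ja_j^*$, so this is its leading word.

The words $a_ja_j^*$ have no overlaps. Hence the $\eta_j$ form a quadratic Gr\"obner basis, and the algebra they define is Koszul of global dimension two \cite{Pri70,Ani86}. Its quadratic dual is Koszul, vanishes above degree two, and agrees with $Z(\hat E)$ in degrees $\leq2$. So it is $Z(\hat E)$.
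\end{proof}

\subsection{Enlargement of the Floer algebra}

Let
\[
C=k[y_1,\dots,y_q]/(y_1^2,\dots,y_q^2),\qquad u=y_1+\dots+y_q ,
\]
placed in cohomological degree zero. Write $\ell(c)$ for the polynomial degree of $c\in C$, and $\int c$ for its coefficient of $y_1\cdots y_q$. The form $\int cc'$ is nondegenerate. For $0\leq l\leq q$, the symmetric elements of degree $l$ form the line spanned by $u^l$, and $\int u^q=q!$. For $n=2$ this means $C=k$ and $u=0$; in that case $m''=0$ by \eqref{eq:deg}.

\begin{Construction}
\textup{(a)} Let $F=\hat E\otimes C$, with the operations $m'+u\,m''$ and the pairing $\langle x,x'\rangle\int cc'$. By Lemma \ref{lem:split}, it is a cyclic $A_\infty$-algebra. Its operations and its pairing are homogeneous of degree zero for the weight
\[
\mathrm{wt}(x\otimes c)=\ell(c)-\nu(x)\in[-q,q].
\]

\textup{(b)} Let $G=\mathfrak S_q\times\mu_{2n}$. It acts on $F$ as follows: $\mathfrak S_q$ permutes the $y_j$, and $\zeta\in\mu_{2n}$ acts by $\zeta^{\mathrm{wt}}$. This action preserves the operations and the pairing.

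\textup{(c)} Let $T$ be the direct sum of the irreducible representations of $G$, each taken once. Give $T$ the $\Z/2$-grading by the eigenvalues of the central element $z=-1\in\mu_{2n}$. Define
\[
E^+=\big(F\otimes\End(T)\big)^G .
\]
\end{Construction}

In (c), $F\otimes\End(T)$ is the usual matrix algebra over $F$ on the super vector space $T$, as in \cite[(3k)]{Sei08}. It is a $\Z/2$-graded $A_\infty$-algebra. Its operations multiply the matrices with the Koszul sign rule. It is cyclic for the product of the pairing on $F$ with the supertrace form on $\End(T)$. Thus $E^+$ is, so far, a $\Z/2$-graded cyclic $A_\infty$-algebra. We give it a new $\Z$-grading:
\begin{equation}\label{eq:newdeg}
\deg(x\otimes c\otimes\phi)=\lambda(x)+\ell(c)=|x|+\mathrm{wt}(x\otimes c).
\end{equation}

\begin{prop}\label{prop:plus}
With the grading \eqref{eq:newdeg}, $E^+$ is a positive cyclic algebra of dimension $n$ over $K^+=k^{\hat I\times\mathrm{Irr}(G)}$. Let $p\in K^+$ be the idempotent of $I\times\{\mathrm{triv}\}$. Then $pE^+p\cong E$ as $A_\infty$-algebras. If $E$ is of finite type, so is $E^+$.
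\end{prop}

\begin{proof}
We first check that the new grading lifts the parity. The element $z$ acts on $x\otimes c\otimes\phi$ by $(-1)^{\mathrm{wt}+|\phi|}$. On invariants we therefore have $|\phi|\equiv\mathrm{wt}$ modulo $2$, and the parity $|x|+|\phi|$ is congruent to $\deg$. The signs in the $A_\infty$-relations and in cyclicity depend only on parities. So they are the correct signs for the new grading.

The operations and the pairing have weight zero. By the second formula in \eqref{eq:newdeg}, $m_r$ has degree $2-r$ and the pairing has degree $-n$. The pairing stays nondegenerate on invariants, since $G$ is finite and $k$ has characteristic zero. By the first formula, $E^+$ vanishes in negative degrees, and its degree zero part is
\[
(\hat K\otimes\End(T))^G=\hat K\otimes\End_G(T)=K^+ .
\]
Minimality, strict unitality and finiteness of type are inherited from $\hat E$.

The corner of $E^+$ at the trivial representation is $F^G$. Since the weights lie in $[-q,q]$ and $q<2n$, it consists of the symmetric elements of weight zero. Hence
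\[
\iota:\hat E\longrightarrow F^G,\qquad x\longmapsto x\otimes u^{\nu(x)}
\]
is a bijection, and $\deg\iota(x)=|x|$. Put $s=\sum_a\nu(x_a)$. Lemma \ref{lem:split} gives
\[
m_r(\iota x_1,\dots,\iota x_r)=m'_r(x_1,\dots,x_r)\otimes u^{s}+m''_r(x_1,\dots,x_r)\otimes u^{s+1}=\iota\,m_r(x_1,\dots,x_r).
\]
So $\iota$ is a strict isomorphism. It multiplies the pairing by $q!$. Restricting to the vertices in $I$ completes the proof.
\end{proof}

\subsection{Vanishing of negative cohomology}

Let $E^+_0$ be obtained from $E^+$ by omitting the operations $u\,m''$. It is the associative algebra
\[
E_0^+=\big(Z(\hat E)\otimes C\otimes\End(T)\big)^G,
\]
graded by \eqref{eq:newdeg}.

\begin{lem}\label{lem:koszul}
The algebra $E_0^+$ is Koszul.
\end{lem}

\begin{proof}
The algebra $R=Z(\hat E)\otimes C$, graded by $\lambda+\ell$, is a tensor product of Koszul algebras by Lemma \ref{lem:hat}. So it is Koszul.

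For a $\Z/2$-graded $\hat K$-bimodule $X$ with a $G$-action, put
\[
\Phi(X)=(X\otimes\End(T))^G=\Hom_G(T,X\otimes T).
\]
This is an exact functor to $K^+$-bimodules. Since $T$ contains every irreducible representation, the evaluation map $T\otimes_{\End_G(T)}\Hom_G(T,Y)\to Y$ is bijective for every $G$-module $Y$. Taking $Y=X'\otimes T$, we see that multiplication in $\End(T)$ induces isomorphisms
\[
\Phi(X)\otimes_{K^+}\Phi(X')\cong\Phi(X\otimes_{\hat K}X').
\]
The Koszul rule only multiplies these by a sign on each homogeneous summand.

Under these isomorphisms, the reduced bar complex of $E_0^+=\Phi(R)$ is $\Phi$ applied to that of $R$. Hence
\[
\Tor_s^{E_0^+}(K^+,K^+)=\Phi\big(\Tor_s^R(\hat K,\hat K)\big),
\]
which is concentrated in internal degree $s$.
\end{proof}

\begin{thm}\label{thm:vanish}
We have $H^{<0}\Gamma(E^+)=0$. The algebra $B=A(E^+)$ has a complete filtration whose associated graded algebra is the quadratic dual of $E_0^+$. This Koszul algebra depends only on $n$ and on the numbers $\dim\ep_iE^j\ep_{i'}$. If $E$ is of finite type, then also $H^{<0}\Gamma_c(E^+)=0$.
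\end{thm}

\begin{proof}
Write the differential of $\Gamma(E^+)$ as $\partial'+\partial''$, where $\partial'$ is dual to $m'$ and $\partial''$ is dual to $u\,m''$. Then $\partial'$ is the differential of $\Gamma(E_0^+)$. A word of length $s$ in generators dual to elements of total degree $a$ has cohomological degree $s-a$. By Lemma \ref{lem:koszul}, the cohomology of $\partial'$ lies in $s=a$, that is, in cohomological degree zero. There it is the quadratic dual of $E_0^+$.

Both $\lambda$ and $\ell$ are gradings on $E^+$. Give the generator dual to an element of $(E^+)^{>0}$ the \emph{order} $2\lambda+\ell$, and extend additively to words. All generators have positive order, so there are finitely many words of each order. In each degree, $\Gamma(E^+)$ is the product of its order components.

The differential $\partial'$ preserves order. An $r$-ary operation in $u\,m''$ has inputs of total $\lambda$-degree $r$ and output of $\lambda$-degree $1$, and it raises $\ell$ by one. The corresponding term of $\partial''$ therefore raises order by
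\[
2(r-1)-1\geq1 .
\]

Let $\gamma$ be a cocycle of negative degree. Its component of lowest order is $\partial'$-closed, so it equals $\partial'\beta$ for some $\beta$ of the same order. Then $\gamma-\partial\beta$ is a cocycle whose lowest order is larger. Iterating, we obtain a convergent series which is a primitive of $\gamma$.

The spectral sequence of the order filtration has its first page in cohomological degree zero. So it degenerates, and this identifies $\mathrm{gr}\,B$. The algebra $E_0^+$ depends only on the graded bimodule $E$ and its pairing. Over an algebraically closed field, these are determined up to isomorphism by the stated dimensions.

In the uncompleted case, use the total $\ell$-degree of words instead. It is nonnegative, $\partial'$ preserves it, and $\partial''$ lowers it by one. The component of a cocycle with largest $\ell$ is $\partial'$-closed, and we remove it as before. This process ends after finitely many steps.
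\end{proof}

\subsection{Presentation by preprojective algebras}

The following description of $B$ is not needed for the proofs in the later sections.

The generators of $\Gamma(\hat E)$ are the arrows $v$ dual to $\hat U$ and the loops $t_j$ dual to the $\omega_j$. The elements $\partial t_j$ are the preprojective relations of the graded double quiver formed by the arrows $v$. Let $\Pi$ be the resulting completed preprojective algebra. Since $\partial v$ does not involve the $t_j$, the differential induces a square-zero odd derivation $\partial$ of $\Pi$.

Let $\mathcal O$ be the completed algebra generated by $\Pi$ and elements $\delta_1,\dots,\delta_q$ commuting with $\hat K$, subject to
\begin{equation}\label{eq:Ore}
\delta_jv-(-1)^{|v|}v\delta_j=\partial v,\qquad \delta_i\delta_j+\delta_j\delta_i=0\quad(i\neq j).
\end{equation}
These are the relations of an iterated Ore extension of $\Pi$. We regard $\mathcal O$ as an ordinary algebra. The group $\mathfrak S_q$ permutes the $\delta_j$, and $\zeta\in\mu_{2n}$ acts by $v\mapsto\zeta^{-|v|}v$ and $\delta_j\mapsto\zeta^{-1}\delta_j$.

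\begin{prop}\label{prop:Ore}
The algebra $B$ is Morita equivalent to $\mathcal O\rtimes G$.
\end{prop}

\begin{proof}
It suffices to compare the categories of finite-dimensional modules. Such a $B$-module is a $K^+$-module together with a nilpotent Maurer--Cartan element of $E^+$ with coefficients in its endomorphisms. Tensoring with $T$ over $\End_G(T)$ turns the $K^+$-module into a $\hat K[G]$-module $W$, with parity given by $z$. The Maurer--Cartan element becomes a $G$-invariant element
\[
b=\sum_x x\otimes v_x+\sum_jy_j\otimes\delta_j\in F\otimes\End(W),
\]
where $x$ runs over a basis of $\hat U$. Invariance says that $G$ conjugates the $v_x$ and $\delta_j$ by the stated action.

The Maurer--Cartan equation has components along $\omega$, along $\hat U\otimes y_j$, and along $y_iy_j$. The first gives the preprojective relations. In the second, the products with units contribute the supercommutator $[\delta_j,v]$, and $u\,m''$ contributes $\partial v$. The third gives $\delta_i\delta_j+\delta_j\delta_i=0$. These are the relations \eqref{eq:Ore}, after replacing all $\delta_j$ by $-\delta_j$ if the sign convention for units requires it.
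\end{proof}

\begin{example}
Let $n=3$ and let $\Gamma(\hat E)$ be the Ginzburg algebra of a quiver with potential $W$. Up to the sign of $W$, the relations of $\mathcal O$ are
\[
\sum_a[a,a^*]=0,\qquad\delta a=a\delta,\qquad\delta a^*+a^*\delta=\partial_aW .
\]
The algebra $\mathcal O\rtimes\mu_6$ is a six-sheeted covering, in which $a$ stays in its sheet while $a^*$ and $\delta$ move to adjacent sheets. Deleting all sheets but one leaves the arrows $a$ with the relations $\partial_aW=0$.
\end{example}

\section{Local Homological Mirror Symmetry in all dimensions}\label{sec:HMS}

\subsection{The mirror functor}

The derived quotient of an algebra by a sum $e$ of vertex idempotents is computed as follows. Replace the algebra by a quasi-isomorphic dg quiver algebra in degrees $\leq0$, and delete the vertices in $e$ \cite[Section 7]{KY18}. We use the same recipe for completed algebras.

\begin{thm}\label{thm:main}
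Let $E$ be a positive cyclic algebra of dimension $n\geq2$. Put $B=A(E^+)$ and $e=1-p$.
\begin{enumerate}
\item $B$ is $n$-Calabi--Yau, and $P(E^+)$ is a self-dual projective bimodule resolution of $B$.
\item $\Gamma(E)$ is the derived quotient of $B$ by $e$. In particular, $A(E)=B/BeB$.
\item Restriction gives a fully faithful functor $\Dfd(\Gamma(E))\to\Dfd(B)$. Its image consists of the complexes whose cohomology is annihilated by $e$. If $S$ is the sum of the simple $B$-modules at $I\times\{\mathrm{triv}\}$, then $\RHom_B(S,S)\simeq E$.
\item If $E$ is of finite type, then $B_c=A_c(E^+)$ is a finitely presented $n$-Calabi--Yau algebra whose derived quotient by $e$ is $\Gamma_c(E)$. Consequently, $\Perf(\Gamma_c(E))$ is the idempotent completion of $\Perf(B_c)/\mathrm{thick}(B_ce)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\Gamma=\Gamma(E)$ and $\Gamma^+=\Gamma(E^+)$. By Theorem \ref{thm:vanish}, $\Gamma^+\to B$ is a quasi-isomorphism. So (1) follows from Lemma \ref{lem:res} and Proposition \ref{prop:known}(1).

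Deleting the vertices in $e$ from $\Gamma^+$ leaves the generators dual to $p(E^+)^{>0}p$, with the differential dual to the operations of $pE^+p$. By Proposition \ref{prop:plus}, the result is $\Gamma$. Taking $H^0$ completes the proof of (2).

For (3), apply Proposition \ref{prop:known}(1) first to $\Gamma^+$ and then to $\Gamma$:
\[
\Gamma\Lot_{\Gamma^+}\Gamma\simeq\Gamma\otimes_{K^+}(E^+)^\vee\otimes_{K^+}\Gamma=\Gamma\otimes_KE^\vee\otimes_K\Gamma\simeq\Gamma .
\]
The composite is the multiplication map. Thus $\Gamma^+\to\Gamma$ is a homological epimorphism, and restriction is fully faithful. Its image is generated by the summands of $S$. These are exactly the simple modules annihilated by $e$, which gives the description of the image. The last claim of (3) follows from Proposition \ref{prop:known}(2).

For (4), Theorem \ref{thm:vanish} shows that $\Gamma_c(E^+)\to B_c$ is a quasi-isomorphism. So $B_c$ is $n$-Calabi--Yau, and deleting vertices gives $\Gamma_c(E)$ as before. The description of perfect complexes is the general property of derived quotients \cite[Sections 6 and 7]{KY18}.
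\end{proof}

\begin{cor}\label{cor:HMS}
Let $\bL$ be a positive unobstructed Lagrangian immersion of dimension $n\geq2$, and let $B$ be constructed from $E=\HF^*(\bL,\bL)$. There is a fully faithful functor
\[
D\Fuk_\bL(M)\longrightarrow\Dfd(B)
\]
which takes the components of $\bL$ to simple modules. Its image consists of the complexes whose cohomology is annihilated by $e$.
\end{cor}

\begin{proof}
Compose the equivalence in Proposition \ref{prop:known}(2), suitably shifted, with the functor in Theorem \ref{thm:main}(3).
\end{proof}

Together with Theorem \ref{thm:vanish}, this proves Theorem \ref{thm:intro}. Since $\cA_\bL=B/BeB$, the moduli spaces of $\cA_\bL$-modules are the moduli spaces of $B$-modules for dimension vectors supported on $I\times\{\mathrm{triv}\}$.

\begin{example}
Let $L$ be a closed connected oriented manifold of dimension $n\geq2$. Its complex de Rham algebra has a cyclic minimal model. Hence there are an $n$-Calabi--Yau algebra $B$ and a simple module $S$ with $\RHom_B(S,S)\simeq C^*(L;\C)$. This applies even when $L$ is simply connected, in which case $\cA_L=\C$.
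\end{example}

\subsection{Ext algebras of simple modules}

\begin{cor}\label{cor:char}
Let $n\geq3$.
\begin{enumerate}
\item An $A_\infty$-algebra is quasi-isomorphic to $\RHom_B(S,S)$, for a complete $n$-Calabi--Yau algebra $B$ and a sum $S$ of distinct simple modules, if and only if it is quasi-isomorphic to a positive cyclic algebra of dimension $n$.
\item Every complete exact $n$-Calabi--Yau dg algebra in degrees $\leq0$ with semisimple quotient $K$ is the derived quotient of a complete $n$-Calabi--Yau algebra by an idempotent.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), sufficiency is Theorem \ref{thm:main}(3). Conversely, we may assume that $B$ is basic. Then $B\simeq\Gamma(E')$ for a positive cyclic algebra $E'$, by Proposition \ref{prop:known}(3). So $\RHom_B(S,S)$ is a corner of $E'$, which is again positive cyclic. Part (2) follows from Proposition \ref{prop:known}(3) and Theorem \ref{thm:main}(2).
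\end{proof}

In particular, the completed Jacobian algebra of any quiver with a potential of order at least three has the form $B/BeB$ with $B$ a $3$-Calabi--Yau algebra.

The next statement shows that Theorem \ref{thm:main} cannot hold for all cyclic $A_\infty$-algebras. For instance, it excludes a Fukaya category which is equivalent to the derived category of a smooth projective Calabi--Yau variety.

\begin{prop}\label{prop:sharp}
If $B$ is a complete $n$-Calabi--Yau algebra, then no nonzero thick subcategory $\mathcal T\subset\Dfd(B)$ is smooth and proper.
\end{prop}

\begin{proof}
Suppose that $\mathcal T$ is smooth and proper. Then every dg functor from $\mathcal T$ to perfect complexes over $k$ is representable \cite{TV07}. In particular, $\mathcal T$ is admissible. The Serre functor of $\Dfd(B)$ is $[n]$, so the left and right orthogonals of $\mathcal T$ coincide. Thus $\mathcal T$ is a direct factor, and each simple module lies in $\mathcal T$ or is orthogonal to it.

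Choose $P\in\mathcal T$ with $\RHom(P,X)\cong X$ for all $X\in\mathcal T$. Then $P\neq0$, and $\Hom(P,S[j])=0$ for every simple $S$ and every $j\neq0$. The top cohomology of $P$ has a simple quotient, so it lies in degree zero. Hence $\Hom(P,P[n])=H^n(P)=0$. By Serre duality $\Hom(P,P)=0$, which is a contradiction.
\end{proof}

\subsection{Obstructed Lagrangians}

Let $\Lambda_0$ be the Novikov ring, with formal parameter $\mathsf T$. A \emph{filtered deformation} $E_\Lambda$ of a positive cyclic algebra $E$ is a curved, strictly unital $A_\infty$-structure
\[
m_r=\sum_a\mathsf T^a\,m_{r,a}\qquad(r\geq0)
\]
on $E\otimes\Lambda_0$ which is cyclic for the same pairing. Here $a$ runs over a discrete submonoid of $\mathbb R_{\geq0}$, and the $m_{r,0}$ are the operations of $E$. This is the form of the cyclic Floer algebra of a positive Lagrangian on its classical cohomology, whether or not the Lagrangian is obstructed. We define $\Gamma(E_\Lambda)$ as the $\mathsf T$-adic completion of $\Gamma(E)\otimes\Lambda_0$, with the deformed differential.

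\begin{prop}\label{prop:curved}
The construction of Section \ref{sec:constr} gives a filtered deformation $E^+_\Lambda$ of $E^+$ with corner $E_\Lambda$. The dg algebra $\Gamma(E^+_\Lambda)$ has no negative cohomology. Its $H^0$ is a topologically free deformation $B_\Lambda$ of $B$, and $P(E_\Lambda^+)$ is a self-dual bimodule resolution of $B_\Lambda$. Deleting the vertices in $e$ gives $\Gamma(E_\Lambda)$.
\end{prop}

\begin{proof}
Formula \eqref{eq:deg} also holds for $r=0,1$. By cyclicity, $m_1$ has no $\omega$-component, and we include it in $m''$. We include $m_0$ in $m''$ when $n\geq3$, and in $m'$ when $n=2$. With these conventions, the proofs of Lemma \ref{lem:split}, of the $A_\infty$-relations in Lemma \ref{lem:hat}, and of Proposition \ref{prop:plus} apply over $\Lambda_0$.

By Theorem \ref{thm:vanish}, there is a continuous contraction of $\Gamma(E^+)$ onto $B$. The change in the differential is divisible by a fixed positive power of $\mathsf T$, so the homological perturbation lemma converges. It contracts $\Gamma(E_\Lambda^+)$ onto the completion of $B\otimes\Lambda_0$, which lies in degree zero.

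The same lemma, applied to the exact complex $P(E^+)\to B\to0$, shows that $P(E_\Lambda^+)$ is a resolution. It is self-dual by cyclicity. The last assertion follows as in Theorem \ref{thm:main}(2).
\end{proof}

\section{The Calabi--Yau conjecture for the localized mirror}\label{sec:conj}

The conjecture at the end of \cite{LT26} asserts that $P(E)$ is a resolution of $A=\cA_\bL$ if and only if $A$ is $n$-Calabi--Yau. The ``only if'' direction is proved there. The following criterion shows what is missing in the converse, and recovers the known cases $n\leq3$.

\begin{thm}\label{thm:crit}
Let $E$ be a positive cyclic algebra of dimension $n$ such that $A=A(E)$ is $n$-Calabi--Yau. Then $P(E)$ is a resolution of $A$ if and only if both of the following hold:
\begin{enumerate}
\item $\varphi$ is injective on $\Ext^n_A(K,K)$;
\item $\dim\Ext^j_A(K,K)=\dim E^j$ for $2\leq j\leq n/2$.
\end{enumerate}
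These conditions are automatic for $n\leq3$.
\end{thm}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:res}. Conversely, since $A$ is Calabi--Yau, the product on $\Ext^*_A(K,K)$ gives perfect pairings between complementary degrees. So every nonzero graded ideal meets degree $n$, and (1) implies that $\varphi$ is injective. The two algebras have the same dimension in degrees $\leq1$ by Lemma \ref{lem:res}, in degrees up to $n/2$ by (2), and in the remaining degrees by duality. Hence $\varphi$ is bijective, and Lemma \ref{lem:res} applies.

For $n\leq3$, condition (2) is empty. For $n=2$, condition (1) is part of Lemma \ref{lem:res}. Let $n=3$. Duality gives $\dim\Ext^2_A(K,K)=\dim E^1=\dim E^2$, so $\varphi$ is bijective in degrees $1$ and $2$. No simple $A$-module is projective, so $E^1$ is nonzero at every vertex. Each $\omega_i$ is therefore a product of elements of degrees $1$ and $2$, and lies in the image of $\varphi$. Both algebras have dimension $|I|$ in degree $3$, so (1) holds.
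\end{proof}

In higher dimensions, Ladkani \cite{Lad16} showed that the degree zero part of a Ginzburg algebra can be any finite-dimensional algebra. This suggests that $\cA_\bL$ cannot control the other degrees, and a geometric example confirms it.

\begin{thm}\label{thm:counter}
Let $n\geq4$, and let $L=T^n\,\#\,(S^2\times S^{n-2})$ be the zero section of $T^*L$. Then $\cA_L\cong\C[[x_1,\dots,x_n]]$ is $n$-Calabi--Yau, but the Floer complex of the universal brane is not a resolution of $\cA_L$.
\end{thm}

\begin{proof}
The Lagrangian $L$ is embedded, exact, spin and graded. Its Floer algebra $E$ is the minimal model of its de Rham algebra.

Pull back the constant forms along a smooth collapsing map $L\to T^n$. This gives a subalgebra of closed forms isomorphic to $H^*(T^n)$. It injects into $H^*(L)$, since the map has degree one. It contains representatives of all of $H^1(L)$, since $S^2\times S^{n-2}$ is simply connected.

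Choose the contraction of the de Rham algebra so that this subalgebra lies among the chosen representatives of cohomology and is annihilated by the homotopy. On inputs from $E^1$, the transferred product is then the exterior product, and all higher operations vanish. So the relations of $\cA_L$ are exactly the commutators $x_ix_j-x_jx_i$.

It follows that $\Ext^*_{\cA_L}(\C,\C)$ has dimension $2^n$, whereas $E$ has dimension $2^n+2$. By Lemma \ref{lem:res}, $P(E)$ is not a resolution.
\end{proof}

\begin{rem}
The example does not depend on completion. With polynomial or holonomy variables, $\cA_L$ is $\C[x_1,\dots,x_n]$ or $\C[\Z^n]$, and both are $n$-Calabi--Yau. If the Floer complex were a resolution, specializing it at the trivial brane would give $\Tor_*^{\cA_L}(\C,\C)\cong H_*(L;\C)$. The same count of dimensions rules this out.
\end{rem}

\begin{thebibliography}{HVZ13}

\bibitem[AIR15]{AIR15} C. Amiot, O. Iyama and I. Reiten, \emph{Stable categories of Cohen--Macaulay modules and cluster categories}, Amer. J. Math. 137 (2015).

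\bibitem[AT22]{AT22} L. Amorim and J. Tu, \emph{On the Morita invariance of categorical enumerative invariants}, arXiv:2209.02744.

\bibitem[Ani86]{Ani86} D. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. 296 (1986).

\bibitem[BP14]{BP14} R. Berger and A. Pichereau, \emph{Calabi--Yau algebras viewed as deformations of Poisson algebras}, Algebr. Represent. Theory 17 (2014).

\bibitem[Boo20]{Boo20} M. Booth, \emph{Singularity categories via the derived quotient}, arXiv:2003.05439.

\bibitem[CHL21]{CHL21} C.-H. Cho, H. Hong and S.-C. Lau, \emph{Noncommutative homological mirror functor}, Mem. Amer. Math. Soc. 271 (2021).

\bibitem[DP22]{DP22} B. Davison and T. P\u{a}durariu, \emph{Deformed dimensional reduction}, Geom. Topol. 26 (2022).

\bibitem[DW16]{DW16} W. Donovan and M. Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. 165 (2016).

\bibitem[Fuk10]{Fuk10} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010).

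\bibitem[Gin06]{Gin06} V. Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[HVZ13]{HVZ13} J.-W. He, F. Van Oystaeyen and Y. Zhang, \emph{Graded 3-Calabi--Yau algebras as Ore extensions of 2-Calabi--Yau algebras}, arXiv:1303.5293.

\bibitem[HLT26]{HLT26} H. Hong, S.-C. Lau and J. Tan, \emph{Mirror functor for deformed preprojective algebras}, arXiv:2608.05764.

\bibitem[KY18]{KY18} M. Kalck and D. Yang, \emph{Relative singularity categories II: DG models}, arXiv:1803.08192.

\bibitem[KT76]{KT76} D. Kan and W. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976).

\bibitem[KS09]{KS09} M. Kontsevich and Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, in: Homological Mirror Symmetry, Lecture Notes in Phys. 757, Springer, 2009.

\bibitem[Lad16]{Lad16} S. Ladkani, \emph{Finite-dimensional algebras are $(m>2)$-Calabi--Yau-tilted}, arXiv:1603.09709.

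\bibitem[LT26]{LT26} S.-C. Lau and J. Tan, \emph{Mirror construction of Hecke correspondence between Nakajima quiver varieties}, arXiv:2601.13555.

\bibitem[Pos11]{Pos11} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011).

\bibitem[Pri70]{Pri70} S. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970).

\bibitem[Sei08]{Sei08} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[TV07]{TV07} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).

\bibitem[VdB15]{VdB15} M. Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. 21 (2015).

\bibitem[Wu23]{Wu23} Y. Wu, \emph{Relative cluster categories and Higgs categories}, Adv. Math. 424 (2023).

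\end{thebibliography}

\end{document}
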